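\documentclass[leqno]{amsart}
\usepackage{amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\hb}{\widehat b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact weak error for linear stochastic Volterra equations]{The exact weak error of a fully discrete approximation of a linear stochastic Volterra equation}
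\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak error of linear finite elements and implicit Euler convolution quadrature for
$$
\dd X(t)+\Big(\int_0^t b(t-s)AX(s)\,\dd s\Big)\dd t=\dd W^Q(t).
$$
The kernel $b$ is $3$-monotone and satisfies a sector condition with parameter $\rho\in(1,2)$. It need not be analytic. If $A^{(\nu-1/\rho)/2}Q^{1/2}$ is Hilbert--Schmidt and $0\le\nu\le1$, the weak error is $O(\Delta t^{\min(\rho\nu,1)}+h^{2\nu})$. This removes the analyticity assumption, the restriction $\nu\le1/\rho$ and the logarithm from a theorem of Kov\'acs and Printems. We then determine the error for each individual covariance $Q$, which need not commute with $A$. On quasi-uniform meshes and for zero initial data, the largest error over test functions with second derivative bounded by one is comparable to
$$
\sum_k\|Q^{1/2}e_k\|^2\big(\min(\Delta t,\tau_k)+\tau_k\min(1,h^2\lambda_k)\big).
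$$
Here $(\lambda_k,e_k)$ are the eigenpairs of $A$ and $\lambda_k\tau_k\hb(1/\tau_k)=1$. This formula holds for every $Q$ if and only if $\limsup_{x\to\infty}\hb(2x)/\hb(x)<1$, a condition satisfied by all kernels in the theorem of Kov\'acs and Printems.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal O\subset\R^d$ be a bounded convex polytope, let $H=L^2(\mathcal O)$, and let $A=-\Delta$ with Dirichlet boundary conditions. We are concerned with the law, at a time $T>0$, of the solution of
\begin{equation}\label{eq:sve}
\dd X(t)+\Big(\int_0^t b(t-s)AX(s)\,\dd s\Big)\dd t=\dd W^Q(t),\qquad X(0)=X_0.
\end{equation}
The Wiener process $W^Q$ has a possibly unbounded covariance $Q$ and is independent of $X_0$. The model for $b$ is the Riesz kernel $t^{\rho-2}/\Gamma(\rho-1)$, $1<\rho<2$. We allow all kernels that satisfy the monotonicity and sector conditions of Assumption \ref{hyp} below.

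Let $V_h\subset H^1_0(\mathcal O)$ be the continuous piecewise linear functions on a member, of mesh size $h$, of a shape regular family of triangulations. Write $P_h$ for the orthogonal projection of $H$ onto $V_h$, and define $A_h$ on $V_h$ by $(A_hv,w)=(\nabla v,\nabla w)$. With $\Delta t=T/N$ and $t_n=n\Delta t$, the scheme is $X^0_h=P_hX_0$ and
\begin{equation}\label{eq:scheme}
X^n_h-X^{n-1}_h+\Delta t\sum_{k=1}^n\omega_{n-k}A_hX^k_h=P_h\big(W^Q(t_n)-W^Q(t_{n-1})\big).
\end{equation}
The weights are those of Lubich \cite{Lu}: $\sum_k\omega_k\zeta^k=\hb((1-\zeta)/\Delta t)$, where $\hb$ is the Laplace transform of $b$.

Suppose that $\varphi\in C^2(H,\R)$ has a bounded second derivative and that
\begin{equation}\label{eq:HS}
\|A^{(\nu-1/\rho)/2}Q^{1/2}\|_{\HS}<\infty .
\end{equation}
Kov\'acs and Printems \cite[Theorem 5.1]{KP} proved that, for $\nu\le1/\rho$,
$$
|\E\varphi(X^N_h)-\E\varphi(X(T))|\le C\ln\Big(\frac T{h^{2/\rho}+\Delta t}\Big)(\Delta t^{\rho\nu}+h^{2\nu}).
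$$
Besides Assumption \ref{hyp}, they require $\hb$ to extend analytically to a sector larger than the right half-plane, with $|\hb^{(j)}(z)|\le C|z|^{1-\rho-j}$ for $j=0,1$. Up to logarithmic or arbitrarily small losses, these rates were extended to L\'evy noise in \cite{KLS}, and to semilinear equations and certain path functionals in \cite{AKL}. In both papers $\nu\le1/\rho$. For equations without memory, covariance errors in the trace norm are bounded in \cite{KLP}, and lower bounds for weak errors with diagonal noise are given in \cite{CJK,JK}.

Our first result, Theorem \ref{thm:upper}, is that Assumption \ref{hyp} and \eqref{eq:HS} alone imply
\begin{equation}\label{eq:rate}
|\E\varphi(X^N_h)-\E\varphi(X(T))|\le C\big(\Delta t^{\min(\rho\nu,1)}+h^{2\nu}\big),\qquad0\le\nu\le1,
\end{equation}
with a constant that stays bounded as $T\to\infty$.

Our main result, Theorem \ref{thm:exact}, replaces rates over a class of noises by a two-sided estimate for each noise. For $X_0=0$ put
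\begin{equation}\label{eq:err}
\err(h,N)=\sup\big\{|\E\varphi(X^N_h)-\E\varphi(X(T))|:\ \|D^2\varphi\|_\infty\le1\big\},
\end{equation}
which is Zolotarev's distance of order two between the two laws. Let $(\lambda_k,e_k)$ be the eigenpairs of $A$, let $q_k=\|Q^{1/2}e_k\|^2$, and define $\tau_k$ by $\lambda_k\tau_k\hb(1/\tau_k)=1$. For the Riesz kernel, $\tau_k=\lambda_k^{-1/\rho}$. We show that, on quasi-uniform meshes, $\err(h,N)$ is comparable to
\begin{equation}\label{eq:E}
\cE(h,N)=\sum_kq_k\big(\min(\Delta t,\tau_k)+\tau_k\min(1,h^2\lambda_k)\big)
\end{equation}
for every $Q$ for which \eqref{eq:sve} has a solution, if and only if
\begin{equation}\label{eq:decay}
\limsup_{x\to\infty}\hb(2x)/\hb(x)<1.
\end{equation}
The constants then do not depend on $Q$. Every kernel allowed in \cite{KP} satisfies \eqref{eq:decay}. For example, for the Riesz kernel and white noise in one dimension, the exact order is $\Delta t^{1-\rho/2}+h^{2/\rho-1}$. If \eqref{eq:decay} fails, the formula remains true for diagonal $Q$, but we do not determine the exact order for the other $Q$.

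We do not use a Kolmogorov equation. The weak error is the trace norm of a difference of covariances. The discrete resolvent is a gamma average of the continuous one \cite{CCP,KPs}, and we deduce that the time error is a positive operator plus a Taylor remainder. The trace norm of a positive operator is its trace, so $Q$ and $A$ need not commute. The space error is estimated by a dyadic splitting of paraproduct type. Its lower bound holds for every $V_h$-valued approximation, which excludes cancellation between the two errors.

Section \ref{sec:pre} contains the assumptions and bounds on $\hb$. Section \ref{sec:det} is devoted to the deterministic problem and Section \ref{sec:rep} to the error representation. The upper bound is proved in Section \ref{sec:conv}, and the exact order in Section \ref{sec:exact}.

\section{Preliminaries}\label{sec:pre}

The eigenvectors $e_k$ are orthonormal, $0<\lambda_1\le\lambda_2\le\dots$, and $x_k=(x,e_k)$ for $x\in H$. The operator $x\otimes y=(\cdot,y)x$ has trace $(x,y)$ and trace norm $\|x\otimes y\|_{\Tr}=\|x\|\|y\|$. We write $x^{\otimes2}=x\otimes x$. Positive constants $c,C$ may depend on $b$, $\mathcal O$ and the mesh family, but not on $h$, $N$ or the spectral variable $\lambda$. They do not depend on $Q$ unless this is stated. The symbol $\asymp$ denotes inequalities in both directions with such constants.

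The following is the first of the two kernel assumptions in \cite{KP}. It is in force throughout.

\begin{hypothesis}\label{hyp}
The kernel $0\ne b\in L^1_{loc}(\R_+)$ tends to zero at infinity, the functions $b$ and $-\dot b$ are nonnegative, nonincreasing and convex, and
$$
\rho:=1+\tfrac2\pi\sup\{|\arg\hb(z)|:\Re z>0\}\in(1,2).
$$
\end{hypothesis}

By Williamson's representation of $3$-monotone functions \cite{Wi}, there is a positive measure $\eta$ on $(0,\infty)$ such that
\begin{equation}\label{eq:mix}
b(t)=\int\chi(t/r)\,\eta(\dd r),\qquad\chi(t)=(1-t)_+^2 .
\end{equation}
Put $\vartheta=z\,\dd/\dd z$. Bounds of the following kind go back to Shea and Wainger \cite{SW}; see also \cite[Section 3]{Pr}. The weaker bound on the third derivative is what will replace analyticity.

\begin{lemma}\label{lem:b}
For $\Re z>0$,
$$
|\hb(z)|\asymp\hb(|z|),\qquad|\vartheta\hb(z)|+|\vartheta^2\hb(z)|\le C\hb(|z|),\qquad|\vartheta^3\hb(z)|\le C\hb(\Re z).
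$$
Moreover, $1\le\hb(x)/\hb(y)\le(y/x)^{\rho-1}$ for $0<x\le y$.
\end{lemma}

\begin{proof}
We have $\hb(z)=\int r\widehat\chi(rz)\,\eta(\dd r)$, with the entire function
$$
\widehat\chi(z)=z^{-1}-2z^{-2}+2z^{-3}(1-e^{-z}).
$$
For $\Re z\ge0$ this formula gives $|\vartheta^j\widehat\chi(z)|\le C/(1+|z|)$ for $j\le2$, and $|\vartheta^3\widehat\chi(z)|\le C/(1+\Re z)$. Since $\Re\widehat\chi(iy)=2(y-\sin y)/y^3>0$, the real part of $\widehat\chi$ is positive on the closed half-plane. Hence $|\widehat\chi(z)|\asymp1/(1+|z|)$ there. Integration against $\eta$ yields the upper bounds.

As $e^{-xt}\chi(t)$ is nonincreasing, $\Im\widehat\chi(x+iy)\le0$ for $x,y\ge0$. Thus, for fixed $z$, all values $\widehat\chi(rz)$ lie in one quadrant, and
$$
|\hb(z)|\ge2^{-1/2}\int r|\widehat\chi(rz)|\,\eta(\dd r)\ge c\,\hb(|z|).
$$
Finally, $\hb$ decreases on $(0,\infty)$, and $\hb^{1/(\rho-1)}$ maps the right half-plane into itself. The Schwarz--Pick lemma gives $|(\ln\hb)'(x)|\le(\rho-1)/x$.
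\end{proof}

Let $g(z)=z/\hb(z)$. Since $|\arg g|\le\rho\pi/2<\pi$, we have, for $\Re z>0$, $\lambda\ge0$ and $0<x\le y$,
\begin{equation}\label{eq:g}
|g(z)+\lambda|\asymp g(|z|)+\lambda,\qquad y/x\le g(y)/g(x)\le(y/x)^\rho .
\end{equation}
Define the relaxation time $\tau(\lambda)$ by $g(1/\tau(\lambda))=\lambda$. Then
\begin{equation}\label{eq:tau}
(\lambda'/\lambda)^{1/\rho}\le\tau(\lambda)/\tau(\lambda')\le\lambda'/\lambda,\qquad0<\lambda\le\lambda'.
\end{equation}
We also use the functions
$$
\bar\tau(\lambda)=\frac1\lambda\int_0^\lambda\tau(\max(\mu,\lambda_1))\,\dd\mu,\qquad m(\lambda)=\min(1,h^2\lambda),\qquad\gamma(t)=tg(1/t),
$$
and write $\tau_k,\bar\tau_k,m_k$ for the values at $\lambda_k$. By \eqref{eq:tau} and $\rho>1$,
\begin{equation}\label{eq:taubar}
\tau(\lambda)\le\bar\tau(\lambda)\le C\lambda^{-1/\rho},\qquad\lambda\ge\lambda_1 .
\end{equation}

\begin{lemma}\label{lem:decay}
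If \eqref{eq:decay} holds, then $\bar\tau_k\le C\tau_k$. If $\hb(x)\le Cx^{1-\rho}$ for large $x$, as in \cite{KP}, then \eqref{eq:decay} holds and $\tau_k\asymp\lambda_k^{-1/\rho}$.
\end{lemma}

\begin{proof}
Since $\hb$ is continuous and strictly decreasing, \eqref{eq:decay} gives an $\epsilon>0$ with $\hb(2x)\le2^{-\epsilon}\hb(x)$ for all $x\ge1/\tau_1$. Therefore $g(y)/g(x)\ge c(y/x)^{1+\epsilon}$ for $1/\tau_1\le x\le y$. It follows that $\tau(\max(\mu,\lambda_1))\le C\tau_k(\lambda_k/\mu)^{1/(1+\epsilon)}$ for $\mu\le\lambda_k$, and we integrate in $\mu$. Under the second hypothesis, $x^{\rho-1}\hb(x)$ is bounded and, by Lemma \ref{lem:b}, nondecreasing. It therefore has a positive limit, which gives both conclusions.
\end{proof}

Put $G=A^{-1}$, $G_h=A_h^{-1}P_h$ and $\Lambda=(I+h^2A)^{-1/2}$. The standard estimates for the Ritz projection \cite[Chapter 1]{Th} read $\|(G_h-G)x\|\le Ch^j\|A^{j/2-1}x\|$, $j=1,2$. Splitting the spectrum of $A$ at $h^{-2}$, we obtain
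\begin{equation}\label{eq:fem}
\|(G_h-G)x\|\le Ch^2\|\Lambda x\|,\qquad\|(I-P_h)x\|\le C\|m(A)x\|.
\end{equation}

Let $s_\lambda$ solve $\dot s+\lambda\,b*s=0$, $s(0)=1$, where $*$ is convolution on $[0,t]$. Then $|s_\lambda|\le1$ by \cite[Corollary 1.2]{Pr}. The resolvent families $S(t)$ and $S_h(t)$ are obtained by substituting $A$ and $A_h$ for $\lambda$ in $s_\lambda(t)$.

We write $W^Q=\sum_l\beta_lf^l$, where the $\beta_l$ are independent standard Brownian motions and the $f^l\in H$ are the images under $Q^{1/2}$ of an orthonormal basis. Thus $q_k=\sum_l(f^l,e_k)^2$, and the square of the norm in \eqref{eq:HS} is $\sum_kq_k\lambda_k^{\nu-1/\rho}$. We call $Q$ \emph{diagonal} if $Qe_k=q_ke_k$ for all $k$, and then take $f^l=q_l^{1/2}e_l$. The solution of \eqref{eq:sve} is (see \cite{CDP,KP})
\begin{equation}\label{eq:mild}
X(t)=S(t)X_0+\int_0^tS(t-r)\,\dd W^Q(r).
\end{equation}
By \eqref{eq:sL2} below, the integral exists in $H$ if and only if $\sum_kq_k\tau_k<\infty$. We call such $Q$ \emph{admissible}, and consider no others. Since $\tau_k\ge c/\lambda_k$, the process $W^Q$ then takes values in $H^{-1}(\mathcal O)$, so $P_hW^Q$ is well defined.

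\section{Deterministic estimates}\label{sec:det}

We use Laplace inversion in the following form. Let $u$ be a continuous, polynomially bounded function with values in a Hilbert space, and fix $t>0$ and $j\ge1$. If
\begin{equation}\label{eq:inv1}
\|\vartheta^l(z\widehat u(z))\|\le M|tz|^a\qquad\text{for }\Re z=1/t,\quad0\le l\le j,
\end{equation}
then
\begin{equation}\label{eq:inv2}
t^i\|u^{(i)}(t)\|\le C_{a,j}M\qquad\text{for all integers }0\le i<j-a.
\end{equation}
Indeed, \eqref{eq:inv1} gives $\|\widehat u^{(j)}(z)\|\le CMt^a|z|^{a-j-1}$. The inversion integral for $r^ju(r)$ along $\Re z=1/t$ can therefore be differentiated $i$ times, and at $r=t$ the result is bounded by $CMt^{j-i}$. Leibniz' rule gives \eqref{eq:inv2}.

\begin{proposition}\label{prop:s}
Let $\lambda>0$, $s=s_\lambda$ and $\tau=\tau(\lambda)$. For $t>0$,
\begin{gather}
|s(t)|+t|\dot s(t)|\le C\min(1,\tau/t)^{3/4},\qquad|\dot s(t)|\le C/\tau,\label{eq:s1}\\
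|\ddot s(t)|\le Ct^{-2},\qquad\Big|\int_0^ts(r)\,\dd r\Big|\le C\gamma(t)/\lambda.\label{eq:s2}
\end{gather}
Consequently,
\begin{equation}\label{eq:sL2}
\int_0^Ts^2\,\dd t\asymp\min(T,\tau)\quad(0<T\le\infty),\qquad\int_0^\infty t\dot s^2\,\dd t\le C.
\end{equation}
\end{proposition}

\begin{proof}
Put $R=R(z,\lambda)=z\widehat s(z)=g(z)/(g(z)+\lambda)$. By \eqref{eq:g},
\begin{equation}\label{eq:R}
|R|\le C\min\Big(1,\frac{g(|z|)}\lambda\Big)\le C\min(1,\tau|z|),\qquad|1-R|\le C\min\Big(1,\frac1{\tau|z|}\Big).
\end{equation}
We have $\vartheta R=\ell R(1-R)$ with $\ell=1-\vartheta\hb/\hb$. By Lemma \ref{lem:b}, $\ell$ and $\vartheta\ell$ are bounded, and $|\vartheta^2\ell|\le C(|z|/\Re z)^{\rho-1}$. Hence
\begin{equation}\label{eq:dR}
|\vartheta R|+|\vartheta^2R|\le C|R|\,|1-R|,\qquad|\vartheta^3R|\le C(|z|/\Re z)^{\rho-1}.
\end{equation}
Using also $g(|z|)\le g(1/t)|tz|^\rho$ on $\Re z=1/t$, we see that \eqref{eq:inv1} holds with the following data:
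$$
\begin{array}{c|cccc}
u&s&s-1&s&\int_0^{\cdot}s\\ \hline
j&2&2&3&2\\
a&3/4&-1&\rho-1&\rho-1\\
M&C(\tau/t)^{3/4}&Ct/\tau&C&C\gamma(t)/\lambda
\end{array}
$$
Since $\rho<2$, the third column allows $i\le2$. Thus \eqref{eq:inv2} gives \eqref{eq:s1} and \eqref{eq:s2}. Finally, \eqref{eq:sL2} follows from \eqref{eq:s1} and $s(0)=1$.
\end{proof}

The next lemma will show that the leading term of the time error does not vanish for any mode or any $T$. The positivity of the Fourier transform in its proof is the fact behind Askey's criterion for unimodality \cite{As}.

\begin{lemma}\label{lem:pos}
For all $\lambda,T>0$, the function $s=s_\lambda$ satisfies
$$
I_\lambda(T):=\int_0^Tt\dot s(t)^2\,\dd t-Ts(T)\dot s(T)>0.
$$
\end{lemma}

\begin{proof}
The equation gives $-t\dot s=\lambda\big((tb)*s+b*(ts)\big)$. The functions $tb$ and $ts$ are locally absolutely continuous on $[0,\infty)$ and vanish at $0$. Integration by parts yields
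$$
I_\lambda(T)=\int_0^Ts\,(-t\dot s)'\,\dd t=\lambda\int_0^Ts\,\big((tb)'*s\big)\,\dd t+\lambda\int_0^Ts\,\big(b*(ts)'\big)\,\dd t.
$$
We claim that, for every nonzero $s\in C^1[0,T]$, the first integral on the right is positive and the second is nonnegative. By \eqref{eq:mix}, Fubini's theorem and scaling, it suffices to consider $b=\chi$.

For the first integral, extend $s$ by zero and use Plancherel's theorem together with
$$
\Re\widehat{(t\chi)'}(iy)=-y\frac{\dd}{\dd y}\Re\widehat\chi(iy)=\frac{2(2+\cos y)}{y^3}\Big(y-\frac{3\sin y}{2+\cos y}\Big)>0,\qquad y\ne0.
$$
The inequality holds because the last bracket vanishes at $0$ and has derivative $(1-\cos y)^2/(2+\cos y)^2$.

For the second integral, $\chi*(ts)'=ts+\dot\chi*(ts)$ and $\|\dot\chi\|_{L^1}=1$. With $w=\sqrt t\,|s|$, Young's inequality gives
$$
\Big|\int_0^Ts\,\big(\dot\chi*(ts)\big)\,\dd t\Big|\le\int_0^Tw\,(|\dot\chi|*w)\,\dd t\le\int_0^Tts^2\,\dd t .
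$$
This proves the claim.
\end{proof}

We turn to the spatial error operator $E(t)=S_h(t)P_h-S(t)$.

\begin{proposition}\label{prop:E}
For $t>0$ and $x\in H$ we have $\|E(t)\|\le Ch^2g(1/t)$ and
\begin{equation}\label{eq:Ebounds}
\Big\|\int_0^tE(r)x\,\dd r\Big\|\le Ch^2\gamma(t)\|\Lambda x\|,\qquad\int_0^\infty\|E(r)x\|^2\,\dd r\le C\sum_km_k^2\bar\tau_kx_k^2 .
\end{equation}
If $x=e_k$, the last bound holds with $\tau_k$ in place of $\bar\tau_k$.
\end{proposition}

\begin{proof}
The resolvent identity gives
$$
z\widehat E(z)=(I+gG)^{-1}-(I+gG_h)^{-1}=\big(I-R(z,A_h)P_h\big)(G_h-G)AR(z,A).
$$
By \eqref{eq:fem}, \eqref{eq:R} and \eqref{eq:dR},
$$
\|\vartheta^l(z\widehat E(z)x)\|\le Ch^2\|\min(g(|z|),A)\Lambda x\|,\qquad l\le2.
$$
Thus \eqref{eq:inv1} holds for $u=Ex$ with $j=2$, $a=\rho$ and $M=Ch^2g(1/t)\|\Lambda x\|$. It holds for the primitive of $Ex$ with $j=2$, $a=\rho-1$ and $M=Ch^2\gamma(t)\|\Lambda x\|$. This proves the two pointwise bounds.

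For the $L^2$ bound, split the spectrum at $h^{-2}$. If $x$ contains only modes with $h^2\lambda_k\le1$, then
$$
\|\widehat E(z)x\|^2\le C\sum_km_k^2\min(\tau_k,|z|^{-1})^2x_k^2 .
$$
Plancherel's theorem on $\Re z=\epsilon$, with $\epsilon\downarrow0$, gives the bound $C\sum_km_k^2\tau_kx_k^2$.

On the other modes $m_k=1$. By \eqref{eq:sL2} it therefore suffices to prove
\begin{equation}\label{eq:mon}
(\tau(A_h)P_hx,x)\le2(\bar\tau(A)x,x),\qquad(\tau(A_h)P_he_k,e_k)\le2\tau_k.
\end{equation}
For $\mu\ge0$,
$$
((\mu+A_h)^{-1}P_hx,x)=\max_{v\in V_h}\big(2(x,v)-\mu\|v\|^2-\|\nabla v\|^2\big)\le((\mu+A)^{-1}x,x).
$$
With the measure $\sigma=-\dd\tau$ on $(\lambda_1,\infty)$ we have $\bar\tau(\lambda)=\int\min(1,\mu/\lambda)\,\sigma(\dd\mu)$. The integrand lies between $\mu/(\mu+\lambda)$ and twice that number. As $A_h\ge\lambda_1$, this and \eqref{eq:taubar} give the first inequality in \eqref{eq:mon}. The second follows from the case $\mu=0$ and $\tau(\lambda)\le\tau_k(1+\lambda_k/\lambda)$.
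\end{proof}

To describe the time discretization, put
$$
p_n(t)=\frac{t^{n-1}e^{-t/\Delta t}}{\Delta t^n(n-1)!},\qquad[u]_n=\int_0^\infty u(t)p_n(t)\,\dd t,\qquad n\ge1.
$$
The solution of \eqref{eq:scheme} is
\begin{equation}\label{eq:dmild}
X^N_h=[S_hP_h]_NX_0+\sum_{n=1}^N[S_hP_h]_{N-n+1}\big(W^Q(t_n)-W^Q(t_{n-1})\big).
\end{equation}
This known formula \cite{KPs,KP} follows by taking generating functions, because $\sum_{n\ge1}[u]_n\zeta^{n-1}=\Delta t^{-1}\widehat u((1-\zeta)/\Delta t)$.

The gamma density $p_n$ has mean $t_n$ and variance $t_n^2/n$, and $[t^{-a}]_n\le C_at_n^{-a}$ for $0\le a<1$. Also $\Delta t\sum_{n\ge1}p_n=1$. The identities $p_{n+1}-p_n=-\Delta t\,\dot p_{n+1}=(t/t_n-1)p_n$ and $p_1=-\Delta t\,\dot p_1$, together with Jensen's inequality, give
\begin{gather}
\Delta t\sum_{i=1}^n[u]_i=\Big[\int_0^\cdot u\Big]_n,\qquad\Delta t\sum_{n\ge1}\|[u]_n\|^2\le\int_0^\infty\|u\|^2\,\dd t,\label{eq:G1}\\
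[u]_{n+1}-[u]_n=\Delta t\,[\dot u]_{n+1}=[(t/t_n-1)u]_n.\label{eq:G2}
\end{gather}
For a real Lipschitz function $u$, the variance $\Var_n(u)=[u^2]_n-[u]_n^2$ satisfies
\begin{equation}\label{eq:G3}
n\big([u]_{n+1}-[u]_n\big)^2\le\Var_n(u)\le\Delta t\,[t\dot u^2]_n .
\end{equation}
The left inequality is the Cauchy--Schwarz inequality applied to \eqref{eq:G2}. The right one is the classical Poincar\'e inequality for the gamma distribution, obtained by expansion in Laguerre polynomials.

\begin{lemma}\label{lem:taylor}
Let $U$ take values in a Banach space, be continuous on $[0,\infty)$ and be $C^2$ on $(0,\infty)$. Suppose that $\|U\|\le M$ on $[0,T]$, that $T\|\dot U(T)\|\le M$, and that $T^2\|\ddot U\|\le M$ on $[T/2,\infty)$. Then
$$
\|[U]_N-U(T)\|\le CM/N,\qquad\lim_{N\to\infty}N\big([U]_N-U(T)\big)=\tfrac12T^2\ddot U(T).
$$
\end{lemma}

\begin{proof}
Write $U(t)=U(T)+(t-T)\dot U(T)+(t/T-1)^2V(t)$. Then $\|V\|\le CM$, directly for $t\le T/2$ and by Taylor's formula otherwise. Moreover, $V(t)\to\frac12T^2\ddot U(T)$ as $t\to T$. Now $N([U]_N-U(T))$ is the mean of $V$ for the probability density $N(t/T-1)^2p_N$. This density concentrates at $T$, since the fourth central moment of $p_N$ is $O(N^{-2})$.
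\end{proof}

By Proposition \ref{prop:s}, the lemma applies to $s_\lambda$ with $M=C$. Together with Proposition \ref{prop:E} this gives
\begin{equation}\label{eq:nonsmooth}
\|[S_hP_h]_N-S(T)\|\le C\big(\Delta t/T+h^2g(1/T)\big).
\end{equation}
For analytic kernels this nonsmooth data estimate is due to Lubich, Sloan and Thom\'ee \cite{LST}. Whether Assumption \ref{hyp} suffices for such estimates was asked in the introduction of \cite{KPs}.

The last lemma of this section serves for both the upper and the lower bound in space. Put
$$
|x|_h^2=\sum_km_k\bar\tau_kx_k^2,\qquad C_T=C(1+T^{1-\rho}).
$$

\begin{lemma}\label{lem:bil}
Let $F$ be a bounded, strongly continuous family of operators on $H$ that satisfies \eqref{eq:Ebounds} in place of $E$. Then, for $x,y\in H$,
$$
\Big\|\Delta t\sum_{n=1}^N[Fx]_n\otimes[Sy]_n\Big\|_{\Tr}+\Big\|\int_0^TF(t)x\otimes S(t)y\,\dd t\Big\|_{\Tr}\le C_T|x|_h|y|_h.
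$$
\end{lemma}

\begin{proof}
The sum tends to the integral as $N\to\infty$, so we need only estimate the sum. For $j\ge0$ let $y^j$ be the part of $y$ in the modes with $2^{-j}\le m_k<2^{1-j}$. Only finitely many $y^j$ are nonzero. In the term containing $y^j$, write $x=x^j_-+x^j_+$, where $x^j_-$ is the part in the modes with $m_k<2^{1-j}$.

By \eqref{eq:G1}, \eqref{eq:Ebounds} and \eqref{eq:sL2}, the terms with $x^j_-$ contribute at most
\begin{align*}
\sum_j\|Fx^j_-\|_{L^2}\|Sy^j\|_{L^2}
&\le\Big(\sum_j2^j\|Fx^j_-\|_{L^2}^2\Big)^{1/2}\Big(\sum_j2^{-j}\|Sy^j\|^2_{L^2}\Big)^{1/2}\\
&\le C\Big(\sum_km_k^2\bar\tau_kx_k^2\sum_{2^j<2/m_k}2^j\Big)^{1/2}|y|_h\le C|x|_h|y|_h,
\end{align*}
where $L^2=L^2(\R_+,H)$.

For the other terms, note that $x^0_+=0$, and fix $j\ge1$ with $y^j\ne0$. Put $\mu_j=2^{-j}h^{-2}$ and $\theta=\theta_j=\tau(\mu_j)$. The modes of $y^j$ have $\mu_j\le\lambda_k<2\mu_j$. Hence $2\mu_j>\lambda_1$, $\theta\le2\tau_1$, and by \eqref{eq:s1},
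$$
\|\dot S(t)y^j\|\le C\psi(t)\|y^j\|,\qquad\psi(t)=\theta^{-1}\min(1,\theta/t)^{7/4}.
$$
Let $v_n=\Delta t\sum_{i\le n}[Fx^j_+]_i$. By \eqref{eq:g}, $h^2\gamma(t)\le2^{-j}\theta(1+(\theta/t)^{\rho-1})$. So \eqref{eq:G1} and \eqref{eq:Ebounds} give
$$
\|v_n\|\le C2^{-j}\theta\,\kappa_n\|\Lambda x^j_+\|,\qquad\kappa_n=1+(\theta/t_n)^{\rho-1}.
$$
Summation by parts and \eqref{eq:G2} yield
$$
\Delta t\sum_{n=1}^N[Fx^j_+]_n\otimes[Sy^j]_n=v_N\otimes[Sy^j]_N-\Delta t\sum_{n=1}^{N-1}v_n\otimes[\dot Sy^j]_{n+1}.
$$
We have $\kappa_N\le C_T$ and, because $\rho<2$,
$$
\Delta t\sum_{n\ge1}\kappa_n[\psi]_{n+1}\le2\int_0^\infty\psi\,\dd t+\frac{\Delta t}\theta\sum_{t_n\le\theta}(\theta/t_n)^{\rho-1}\le C.
$$
The trace norm of the $j$th term is thus at most $C_T2^{-j}\theta_j\|\Lambda x^j_+\|\|y^j\|$.

We sum over $j$ by the Cauchy--Schwarz inequality. First, $\sum_j2^{-j}\theta_j\|y^j\|^2\le|y|_h^2$, since $\lambda\tau(\lambda)$ is nondecreasing. Second, the $k$th mode occurs in $x^j_+$ only if $2\mu_j\le\lambda_k$, and
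$$
\sum_{\lambda_1<2\mu_j\le\lambda_k}2^{-j}\theta_j\le2h^2\sum_{\lambda_1<2\mu_j\le\lambda_k}\int_{\mu_j}^{2\mu_j}\tau(\max(\mu,\lambda_1))\,\dd\mu\le2h^2\lambda_k\bar\tau_k.
$$
As $h^2\lambda_k/(1+h^2\lambda_k)\le m_k$, it follows that $\sum_j2^{-j}\theta_j\|\Lambda x^j_+\|^2\le2|x|_h^2$.
\end{proof}

\section{Error representation}\label{sec:rep}

We begin with an elementary comparison of Gaussian laws.

\begin{lemma}\label{lem:gauss}
Let $Y_0,Y_1$ be centred Gaussian variables in $H$ with covariances $\Sigma_0,\Sigma_1$. Then
$$
\sup_{\|D^2\varphi\|_\infty\le1}|\E\varphi(Y_1)-\E\varphi(Y_0)|=\tfrac12\|\Sigma_1-\Sigma_0\|_{\Tr}.
$$
\end{lemma}

\begin{proof}
Let $\Sigma_\pm$ be the positive and negative parts of $\Sigma_1-\Sigma_0$. Let $Z_\pm$ be centred Gaussian variables with these covariances, independent of $Y_0$ and $Y_1$. Then $Y_1+Z_-$ and $Y_0+Z_+$ have the same law. By Taylor's formula, $|\E\varphi(Y_i+Z_\pm)-\E\varphi(Y_i)|\le\frac12\Tr\,\Sigma_\pm$. This gives the upper bound. It is attained by $\varphi(x)=\frac12(\operatorname{sgn}(\Sigma_1-\Sigma_0)x,x)$.
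\end{proof}

Define
\begin{gather*}
\Sigma(t)=\sum_l\int_0^t(S(r)f^l)^{\otimes2}\,\dd r,\\
\Sigma_N=\Delta t\sum_l\sum_{n=1}^N[Sf^l]_n^{\otimes2},\qquad\Sigma_{h,N}=\Delta t\sum_l\sum_{n=1}^N[S_hP_hf^l]_n^{\otimes2}.
\end{gather*}
Then $\Sigma(T)$ and $\Sigma_{h,N}$ are the covariances of the noise terms in \eqref{eq:mild} and \eqref{eq:dmild}.

\begin{theorem}\label{thm:rep}
We have $\err(h,N)=\frac12\|\Sigma(T)-\Sigma_{h,N}\|_{\Tr}$. Moreover,
\begin{equation}\label{eq:rept}
\Sigma(T)-\Sigma_N=\mathcal D-\big([\Sigma]_N-\Sigma(T)\big),
\end{equation}
where $\mathcal D\ge0$ and
$$
\Tr\,\mathcal D=\sum_kq_k\delta_N(\lambda_k),\qquad\delta_N(\lambda)=\Delta t\sum_{n=1}^N\Var_n(s_\lambda).
$$
Finally,
\begin{equation}\label{eq:reps}
\Sigma_{h,N}-\Sigma_N=\Delta t\sum_l\sum_{n=1}^N\Big([Ef^l]_n\otimes[Sf^l]_n+[Sf^l]_n\otimes[Ef^l]_n+[Ef^l]_n^{\otimes2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
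The first statement is Lemma \ref{lem:gauss}. By \eqref{eq:G1},
$$
\mathcal D:=[\Sigma]_N-\Sigma_N=\Delta t\sum_l\sum_{n=1}^N\Big[\big(Sf^l-[Sf^l]_n\big)^{\otimes2}\Big]_n .
$$
This operator is nonnegative, and $(\mathcal De_k,e_k)=q_k\delta_N(\lambda_k)$. Identity \eqref{eq:reps} follows from $S_hP_h=S+E$.
\end{proof}

\section{The convergence result}\label{sec:conv}

\begin{theorem}\label{thm:upper}
Let $b$ satisfy Assumption \ref{hyp} and let $Q$ be admissible. Let $\varphi\in C^2(H,\R)$ have a bounded second derivative. Suppose that $X_0\in L^2(\Omega,H)$, or that $X_0\in L^1(\Omega,H)$ and $D\varphi$ is bounded. Then, for all $h$ and $N\ge1$,
\begin{multline}\label{eq:upper}
|\E\varphi(X^N_h)-\E\varphi(X(T))|\\
\le C_T\|D^2\varphi\|_\infty\sum_kq_k\big(\min(\Delta t,\tau_k)+m_k\bar\tau_k\big)+C'\big(\Delta t/T+h^2g(1/T)\big).
\end{multline}
The constant $C'$ depends on $\varphi$, $X_0$ and $\sum_kq_k\tau_k$, but not on $T$, and it vanishes if $X_0=0$. If \eqref{eq:decay} holds or $Q$ is diagonal, $\bar\tau_k$ may be replaced by $\tau_k$.

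In particular, if \eqref{eq:HS} holds for some $\nu\in[0,1]$, then so does \eqref{eq:rate}. Its constant depends on $Q$ only through the norm in \eqref{eq:HS}, and is bounded for $T\ge T_0$, for any $T_0>0$.
\end{theorem}

\begin{proof}
We start with the time error. Since $\Delta t\sum_np_n=1$, \eqref{eq:G3} and \eqref{eq:sL2} give
$$
\delta_N(\lambda)\le\min\Big(\Delta t\int_0^\infty t\dot s_\lambda^2\,\dd t,\ \int_0^\infty s_\lambda^2\,\dd t\Big)\le C\min(\Delta t,\tau(\lambda)).
$$
For $f\in H$ put $u=Sf$ and $U(t)=\int_0^tu^{\otimes2}\,\dd r$. By \eqref{eq:s1} and \eqref{eq:sL2},
$$
\int_0^T\|u\|^2\,\dd t+\sup_{t\ge T/2}\big(T\|u(t)\|^2+T^3\|\dot u(t)\|^2\big)\le C\sum_k\min(T,\tau_k)f_k^2 .
$$
Thus Lemma \ref{lem:taylor} applies to $U$ in the trace norm, with $M$ a multiple of the right side. Summing over $f=f^l$, we obtain
\begin{equation}\label{eq:horizon}
\|[\Sigma]_N-\Sigma(T)\|_{\Tr}\le C\sum_kq_k\min(\Delta t,\tau_k/N).
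\end{equation}
As $\|\mathcal D\|_{\Tr}=\Tr\,\mathcal D$, \eqref{eq:rept} now yields
$$
\|\Sigma(T)-\Sigma_N\|_{\Tr}\le C\sum_kq_k\min(\Delta t,\tau_k).
$$

Next we treat the space error. Apply Lemma \ref{lem:bil} with $F=E$ to the first two terms in \eqref{eq:reps}, and \eqref{eq:G1} and \eqref{eq:Ebounds} to the third. This gives
\begin{equation}\label{eq:space}
\|\Sigma_{h,N}-\Sigma_N\|_{\Tr}\le C_T\sum_l|f^l|_h^2=C_T\sum_kq_km_k\bar\tau_k.
\end{equation}
Under \eqref{eq:decay} we may replace $\bar\tau_k$ by $\tau_k$, by Lemma \ref{lem:decay}. The same is true for diagonal $Q$. Indeed, by \eqref{eq:G1} and Proposition \ref{prop:E}, the term with $l=k$ in \eqref{eq:reps} then has trace norm at most
$$
q_k\big(2\|Ee_k\|_{L^2}\|Se_k\|_{L^2}+\|Ee_k\|^2_{L^2}\big)\le Cq_km_k\tau_k.
$$

To include the initial value, let $B=[S_hP_h]_N$ and $Y=X(T)-S(T)X_0$. Conditioning on $X_0$ and applying Lemma \ref{lem:gauss} to translates of $\varphi$, we get
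$$
|\E\varphi(X^N_h)-\E\varphi(BX_0+Y)|\le\tfrac12\|D^2\varphi\|_\infty\|\Sigma(T)-\Sigma_{h,N}\|_{\Tr}.
$$
On the segment from $BX_0+Y$ to $X(T)$ we have
$$
\|D\varphi\|\le\|D\varphi(0)\|+\|D^2\varphi\|_\infty(\|X_0\|+\|Y\|),
$$
and $\E\|Y\|^2\le C\sum_kq_k\tau_k$. Under either hypothesis on $X_0$, the mean value theorem therefore gives
$$
|\E\varphi(BX_0+Y)-\E\varphi(X(T))|\le C'\|B-S(T)\|.
$$
With \eqref{eq:nonsmooth} this proves \eqref{eq:upper}.

Finally, let $0\le\nu\le1$. By \eqref{eq:taubar} and $m_k\le(h^2\lambda_k)^\nu$,
$$
\min(\Delta t,\tau_k)+m_k\bar\tau_k\le C\big(\Delta t^{\min(\rho\nu,1)}+h^{2\nu}\big)\lambda_k^{\nu-1/\rho}.
$$
Since also $\Delta t/T\le(\Delta t/T)^{\min(\rho\nu,1)}$, estimate \eqref{eq:rate} follows.
\end{proof}

\section{The exact order}\label{sec:exact}

In this section $X_0=0$, the time $T>0$ is fixed, and constants may depend on $T$. The meshes are assumed to be quasi-uniform.

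\begin{proposition}\label{prop:lowt}
There are $c>0$ and $N_0$, independent of $Q$, such that
$$
\Tr(\Sigma(T)-\Sigma_N)\ge c\sum_kq_k\min(\Delta t,\tau_k),\qquad N\ge N_0.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:rept} the trace equals $\sum_kq_k\varepsilon_N(\lambda_k)$, where
$$
\varepsilon_N(\lambda)=\delta_N(\lambda)-\big([U]_N-U(T)\big),\qquad U(t)=\int_0^ts_\lambda^2\,\dd r.
$$
We show that $\varepsilon_N(\lambda_k)\ge c\min(\Delta t,\tau_k)$. Write $s=s_\lambda$ and $\tau=\tau(\lambda)$. By \eqref{eq:s1} and the moment bounds for $p_n$, there are constants $0<a<1<M$ with the following properties. We have $s(t)\ge3/4$ for $t\le a\tau$ and $|s(t)|\le1/4$ for $t\ge M\tau$. Likewise, $[s]_n\ge3/4$ for $t_n\le a\tau$ and $|[s]_n|\le1/4$ for $t_n\ge M\tau$.

Suppose that $M\tau\le T$. If $\Delta t\ge a\tau$, then
$$
\delta_N(\lambda)\ge\Delta t\,\Var_1(s)\ge\frac{\Delta t}4\big(1-e^{-a\tau/\Delta t}\big)e^{-M\tau/\Delta t}\ge c\tau.
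$$
If $\Delta t<a\tau$, put $n_0=\lfloor a\tau/\Delta t\rfloor\ge1$ and $n_1=\lceil M\tau/\Delta t\rceil\le N$. By \eqref{eq:G3},
$$
\frac14\le\big([s]_{n_1}-[s]_{n_0}\big)^2\le\frac{n_1}{n_0}\sum_{n=n_0}^{n_1-1}n\big([s]_{n+1}-[s]_n\big)^2\le C\,\frac{\delta_N(\lambda)}{\Delta t}.
$$
In both cases $\delta_N(\lambda)\ge c\min(\Delta t,\tau)$. On the other hand, as in \eqref{eq:horizon},
$$
|[U]_N-U(T)|\le C\tau/N=C\max(1/N,\tau/T)\min(\Delta t,\tau).
$$
Since $\tau_k\to0$, this proves the claim for $k>k_0$ and $N\ge N_0$, with suitable $k_0$ and $N_0$.

Now fix one of the remaining eigenvalues $\lambda$. The function $\dot s$ is bounded and continuous, so \eqref{eq:G2} and \eqref{eq:G3} give
$$
\frac{\delta_N(\lambda)}{\Delta t}\ge\Delta t\sum_{n=1}^Nt_n[\dot s]_{n+1}^2\longrightarrow\int_0^Tt\dot s^2\,\dd t\qquad(N\to\infty).
$$
By Lemma \ref{lem:taylor}, $([U]_N-U(T))/\Delta t\to Ts(T)\dot s(T)$. Hence $\liminf_N\varepsilon_N(\lambda)/\Delta t\ge I_\lambda(T)$, which is positive by Lemma \ref{lem:pos}. It remains to adjust $c$ and $N_0$ for these finitely many eigenvalues.
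\end{proof}

The lower bound in space rests on the fact that functions in $V_h$ are harmonic in each simplex $K$. As in a posteriori error analysis, we test with bubble functions. Let $\psi_K\in C_c^\infty(K)$ be affine copies of one function on a reference simplex, normalized by $\int\psi_K=1$. Put
$$
L_hv=-h^2\sum_K(v,\Delta\psi_K)\mathbf 1_K.
$$
Then
\begin{equation}\label{eq:L}
\|L_h\|\le C,\qquad L_hP_h=0,\qquad\|L_hv-h^2Av\|\le Ch^3\|A^{3/2}v\|.
\end{equation}
The first bound follows from $\|\Delta\psi_K\|\le Ch^{-2}|K|^{-1/2}$. The last is Poincar\'e's inequality on each $K$, because $L_hv=h^2\sum_K(Av,\psi_K)\mathbf 1_K$ for $v\in D(A^{3/2})$.

We also need that, for every $\delta>0$,
\begin{equation}\label{eq:ehr}
h^4\|Av\|^2\le\delta h^6\|A^{3/2}v\|^2+C_\delta\|(I-P_h)v\|^2,\qquad v\in D(A^{3/2}).
\end{equation}
On the reference simplex, Ehrling's lemma gives $\|w\|^2\le\delta\|\nabla w\|^2+C_\delta\|w\|^2_{H^{-2}}$. Apply this to the pullback of $Av|_K=-\Delta(v-P_hv)|_K$. After scaling,
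$$
\|Av\|_{L^2(K)}^2\le C\delta h^2\|\nabla Av\|^2_{L^2(K)}+C_\delta h^{-4}\|v-P_hv\|^2_{L^2(K)}.
$$
Summing over $K$ and renaming $\delta$ proves \eqref{eq:ehr}.

\begin{proposition}\label{prop:lows}
Suppose that \eqref{eq:decay} holds or that $Q$ is diagonal. There are $h_0>0$ and quadratic forms $\varphi_h$, independent of $Q$, such that for $h\le h_0$,
$$
\varphi_h=0\text{ on }V_h,\qquad\|D^2\varphi_h\|_\infty\le C,\qquad\E\varphi_h(X(T))\ge\sum_kq_km_k\tau_k.
$$
\end{proposition}

\begin{proof}
Let $f$ be one of the $f^l$, let $u=Sf$, and put
$$
\cW=\sum_km_k\tau_kf_k^2,\qquad\cV=\sum_km_k^2\tau_kf_k^2,\qquad\cP=\int_0^T\|(I-P_h)u\|^2\,\dd t.
$$
We prove that
\begin{equation}\label{eq:step1}
c\,\cW\le\int_0^T(L_hu,u)\,\dd t+C(\cV\cW)^{1/2}
\end{equation}
and that, for every $\epsilon>0$,
\begin{equation}\label{eq:step2}
\cV\le\epsilon\cW+C_\epsilon\cP,\qquad h\le h_0(\epsilon).
\end{equation}
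With $\epsilon$ small, these inequalities and Young's inequality give $\cW\le\int_0^T\varphi_h(u)\,\dd t$, where
$$
\varphi_h(x)=C_1(L_hx,x)+C_2\|(I-P_h)x\|^2 .
$$
Summation over $l$ then proves the proposition.

To prove \eqref{eq:step1}, let $Z=L_h-m(A)$. Splitting the spectrum at $h^{-2}$ in \eqref{eq:L} shows that $\|Zv\|\le C\|m(A)^{3/2}v\|$. By \eqref{eq:sL2}, $\int_0^T(m(A)u,u)\,\dd t\ge c\,\cW$. So it suffices to show that
$$
\Big|\int_0^T(Zu,u)\,\dd t\Big|\le C(\cV\cW)^{1/2}.
$$
If $f$ is a multiple of $e_k$, the left side is at most $Cm_k^{3/2}\tau_kf_k^2$, as required. Otherwise \eqref{eq:decay} holds, and we put $F(t)=Zm(A)^{-1/2}S(t)$. This family satisfies \eqref{eq:Ebounds}, by \eqref{eq:s2}, \eqref{eq:sL2} and $m(\lambda)/\lambda\le2h^2/(1+h^2\lambda)$. Apply Lemma \ref{lem:bil} with $x=m(A)^{1/2}f$ and $y=f$, and take the trace. By Lemma \ref{lem:decay}, $|x|_h^2\le C\cV$ and $|y|^2_h\le C\cW$. This proves \eqref{eq:step1}.

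To prove \eqref{eq:step2}, let $M>1$. The modes with $h^2\lambda_k<1/M$ contribute at most $\cW/M$ to $\cV$. Let $\Pi$ be the projection onto the modes with $h^2\lambda_k>M$. The inverse inequality and the $H^1$ stability of $P_h$ on quasi-uniform meshes give
$$
\|\Pi P_hv\|\le M^{-1/2}h\|\nabla P_hv\|\le CM^{-1/2}\|m(A)^{1/2}v\|.
$$
These modes therefore contribute at most $C\int_0^T\|\Pi u\|^2\,\dd t\le C\cP+C\cW/M$.

For the intermediate modes, put $\theta=\tau(h^{-2})$ and $z_i=1/\tau(ih^{-2})\in[1/\theta,2/\theta]$, $i=1,2$. Since $g(z_i)=ih^{-2}$,
$$
v:=z_1\widehat u(z_1)-\tfrac12z_2\widehat u(z_2)=(I+h^2A)^{-1}(2I+h^2A)^{-1}f.
$$
Split the two Laplace integrals at $T$ and use the Cauchy--Schwarz inequality. By \eqref{eq:fem} and \eqref{eq:sL2}, $\int_0^\infty\|(I-P_h)u\|^2\,\dd t\le C\cW$. Hence
$$
\theta\|(I-P_h)v\|^2\le C\big(\cP+e^{-2T/\theta}\cW\big).
$$
By \eqref{eq:tau}, $\tau_k\ge\theta\min(1,1/(h^2\lambda_k))$, and so $\theta h^6\|A^{3/2}v\|^2\le\cW$. The modes with $1/M\le h^2\lambda_k\le M$ have $\tau_k\le M\theta$. By \eqref{eq:ehr} they contribute at most
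$$
C_M\theta h^4\|Av\|^2\le C_M\big(\delta\cW+C_\delta\cP+C_\delta e^{-2T/\theta}\cW\big).
$$
As $\theta\to0$ with $h$, we obtain \eqref{eq:step2} by choosing first $M$, then $\delta$, and then $h_0$.
\end{proof}

We can now prove the main result. Recall $\err$ and $\cE$ from \eqref{eq:err} and \eqref{eq:E}.

\begin{theorem}\label{thm:exact}
Let $b$ satisfy Assumption \ref{hyp}, let $T>0$, and let the meshes be quasi-uniform.
\begin{itemize}
\item[(i)] If \eqref{eq:decay} holds, there are positive constants $c,C,h_0,N_0$ such that, for every admissible $Q$,
$$
c\,\cE(h,N)\le\err(h,N)\le C\,\cE(h,N),\qquad h\le h_0,\quad N\ge N_0.
$$
For diagonal $Q$ the same is true without \eqref{eq:decay}.
\item[(ii)] Suppose that \eqref{eq:decay} fails. Let $h_p\to0$ and $T/N_p\le h_p^2$. Then there is a trace class covariance $Q$ such that
$$
\sup_ph_p^{-2}\cE(h_p,N_p)<\infty,\qquad\sup_ph_p^{-2}\err(h_p,N_p)=\infty.
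$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) The upper bound is Theorem \ref{thm:upper}. Since $X^N_h\in V_h$, Proposition \ref{prop:lows} gives $\sum_kq_km_k\tau_k\le C\,\err(h,N)$. By Proposition \ref{prop:lowt}, Theorem \ref{thm:rep} and \eqref{eq:space} with $\tau_k$ in place of $\bar\tau_k$,
\begin{align*}
c\sum_kq_k\min(\Delta t,\tau_k)&\le\|\Sigma(T)-\Sigma_{h,N}\|_{\Tr}+\|\Sigma_{h,N}-\Sigma_N\|_{\Tr}\\
&\le2\,\err(h,N)+C\sum_kq_km_k\tau_k\le C\,\err(h,N).
\end{align*}

(ii) We reduce the claim to the unboundedness of triangular truncation in the trace norm \cite{KwP}. Let $\Theta=A\tau(A)$, so that $\Theta\ge\lambda_1\tau_1$. Let $\mathcal X$ be the Banach space of operators $Q=\Theta^{-1/2}J\Theta^{-1/2}$, with $J$ self-adjoint and of trace class, normed by $\|J\|_{\Tr}$. It is spanned by its nonnegative elements. These satisfy $\|Q\|_{\mathcal X}=\sum_kq_k\lambda_k\tau_k$ and $\cE(h_p,N_p)\le Ch_p^2\|Q\|_{\mathcal X}$.

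The covariances $\Sigma(T)$ and $\Sigma_{h,N}$ are bounded linear functions of $Q\in\mathcal X$ with values in the trace class. If (ii) is false, the uniform boundedness principle gives
$$
\|\Sigma(T)-\Sigma_{h_p,N_p}\|_{\Tr}\le Ch_p^2\|Q\|_{\mathcal X}.
$$
Take $Q=f^{\otimes2}$, where $f=e_{k_1}+\dots+e_{k_n}$ with distinct indices. Multiply the difference of covariances on the left by $h_p^{-2}L_{h_p}$, which annihilates $\Sigma_{h_p,N_p}$, and let $p\to\infty$. By \eqref{eq:L}, $\|A\Sigma(T)\|_{\Tr}\le C\|Q\|_{\mathcal X}$. In matrix form,
\begin{equation}\label{eq:matrix}
\Big\|\Big(\lambda_{k_i}\int_0^Ts_{\lambda_{k_i}}s_{\lambda_{k_j}}\,\dd t\Big)_{i,j}\Big\|_{\Tr}\le C\sum_{i=1}^n\lambda_{k_i}\tau_{k_i},
\end{equation}
with $C$ independent of $n$ and of the indices.

Let $x\to\infty$ along a sequence on which $\hb(2x)/\hb(x)\to1$. By Lemma \ref{lem:b}, the functions $z\mapsto\hb(xz)/\hb(x)$ form a normal family on the right half-plane. Every limit is nonincreasing on $(0,\infty)$ and equals $1$ at $z=1$ and $z=2$. It is therefore constant, and $\hb(xz)/\hb(x)\to1$.

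Fix distinct $a_1,\dots,a_n>0$. By Weyl's law $\lambda_{k+1}/\lambda_k\to1$, so we can choose $k_i=k_i(x)$ with $\lambda_{k_i}/g(x)\to a_i$. Since $g(xy)/g(x)\to y$ for every $y>0$, we have $x\tau_{k_i}\to1/a_i$. The function $\tilde s_i(t)=s_{\lambda_{k_i}}(t/x)$ has Laplace transform
$$
\Big(z+\frac{\lambda_{k_i}}{g(x)}\,\frac{\hb(xz)}{\hb(x)}\Big)^{-1}\longrightarrow\frac1{z+a_i}.
$$
By \eqref{eq:s1}, the $\tilde s_i$ are uniformly Lipschitz and bounded by a fixed multiple of $(1+t)^{-3/4}$. The Arzel\`a--Ascoli theorem and dominated convergence show that $\tilde s_i\to e^{-a_it}$ in $L^2(\R_+)$. Multiplying \eqref{eq:matrix} by $x/g(x)$ and passing to the limit, we find
$$
\Big\|\Big(\frac{a_i}{a_i+a_j}\Big)_{i,j}\Big\|_{\Tr}\le Cn.
$$
Subtract the transpose, take $a_i=M^i$, and let $M\to\infty$. Then the $n\times n$ matrix $(\operatorname{sgn}(j-i))_{i,j}$ has trace norm at most $2Cn$. This matrix is skew-symmetric. For each $\zeta$ with $\zeta^n=-1$ it has the eigenvector $(\zeta^j)_j$, with eigenvalue $(1+\zeta)/(1-\zeta)$. Its trace norm is thus
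$$
\sum_{j=1}^n\Big|\cot\frac{(2j-1)\pi}{2n}\Big|\ge cn\ln n,
$$
which is a contradiction for large $n$.
\end{proof}

\begin{remark}
We evaluate $\cE$ in some cases. In (i)--(iii), $b$ is the Riesz kernel or any other kernel allowed in \cite{KP}, so that $\tau_k\asymp\lambda_k^{-1/\rho}$.

\noindent(i) For $Q=I$ and $d=1$, we have $\err(h,N)\asymp\Delta t^{1-\rho/2}+h^{2/\rho-1}$.

\noindent(ii) Suppose that $q_k\asymp\lambda_k^{-\kappa}$ and $\nu_*=\kappa+1/\rho-d/2>0$. By Weyl's law the error has exact order
$$
\Delta t^{\min(\rho\nu_*,1)}+h^{2\min(\nu_*,1)},
$$
except that the first term is multiplied by $\ln(1/\Delta t)$ if $\rho\nu_*=1$, and the second by $\ln(1/h)$ if $\nu_*=1$. Since \eqref{eq:HS} holds for all $\nu<\nu_*$, neither exponent in \eqref{eq:rate} can be increased.

\noindent(iii) The error is $O(\Delta t+h^2)$ if and only if \eqref{eq:HS} holds with $\nu=1$. Over all trace class $Q$, the best spatial order is $2/\rho$. This agrees with \cite[Theorem 5.1]{KP}, and corrects the order $2_-$ stated in the closing remark of the arXiv version of that paper.

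\noindent(iv) Let $1<\alpha<\alpha'<2$. The kernels $t^{\alpha-2}+t^{\alpha'-2}$ and $t^{\alpha-2}(1-t)_+^2$ satisfy Assumption \ref{hyp} and \eqref{eq:decay}, but not the second kernel assumption of \cite{KP}. For both, $\tau_k\asymp\lambda_k^{-1/\alpha}$, so the exact orders above hold with $\alpha$ in place of $\rho$. The completely monotone kernel with $\hb(z)=\int_0^{1/2}z^{-a}\,\dd a$ satisfies Assumption \ref{hyp} and has $\hb(x)\sim1/\ln x$. It is an example for Theorem \ref{thm:exact}(ii).
\end{remark}

\end{document}
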